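# A short proof of the CLT for the log-determinant of a Gram matrix with a variance profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hachem, Loubaton and Najim proved a central limit theorem for $\log\det(YY^*+\rho I)$, where $Y$ has independent entries with a given variance profile. We give a short, self-contained proof. We start from the deterministic equivalent and put in the random columns one at a time. The resolvent is nearly a martingale along this path, so one Taylor expansion gives both the fluctuation and the bias. The variance formula follows because a unit triangular matrix has determinant one. The proof needs four moments instead of eight and gives the bias in closed form.

## 1. The theorem

Let $Y$ be the $N\times n$ matrix with entries $Y_{ij}=\sigma_{ij}X_{ij}/\sqrt n$, where $N$ and the real numbers $\sigma_{ij}$ depend on $n$. Fix $\rho>0$ and put
$$\Lambda_n=\log\det(YY^*+\rho I).$$
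We use three hypotheses.

* **(H1)** The $X_{ij}$ are independent copies of a fixed complex variable $X$ with $\mathbb EX=\mathbb EX^2=0$, $\mathbb E|X|^2=1$ and $\mathbb E|X|^4<\infty$. We write $\kappa=\mathbb E|X|^4-2\ge -1$.
* **(H2)** $|\sigma_{ij}|\le\sigma_{\max}$ and $N\le c_0n$, for constants $\sigma_{\max}$ and $c_0$.
* **(H3)** $\liminf_n n^{-2}\sum_{i,j}\sigma_{ij}^2>0$.

Put $s_{ij}=\sigma_{ij}^2/(n\rho)$, and let $t_1,\dots,t_N,\tau_1,\dots,\tau_n$ be the positive solution of
$$\frac1{t_i}=1+\sum_j s_{ij}\tau_j,\qquad \frac1{\tau_j}=1+\sum_i s_{ij}t_i .\tag{1}$$
Define an $n\times n$ matrix $A$ and two numbers by
$$A_{lm}=\tau_l^2\sum_i s_{il}s_{im}t_i^2,\qquad \Theta_n^2=-\log\det(I-A)+\kappa\operatorname{Tr}A,$$
$$V_n=N\log\rho-\sum_i\log t_i-\sum_j\log\tau_j-\sum_{i,j}t_is_{ij}\tau_j .$$

**Theorem 1.** *Assume (H1) and (H2).*

**(a)** *The system (1) has a unique positive solution, and $\Theta_n^2$ is well defined and bounded. Under (H3), $\liminf\Theta_n^2>0$. These statements hold for every real $\kappa\ge-1$.*

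**(b)** $\ \mathbb E\Lambda_n=V_n-\frac\kappa2\operatorname{Tr}A+o(1)$.

**(c)** *Under (H3), $(\Lambda_n-\mathbb E\Lambda_n)/\Theta_n$ converges in distribution to $\mathcal N(0,1)$.*

### Previous work

Parts (a) and (c) are Theorems 3.1 and 3.2 of Hachem, Loubaton and Najim [HLN08]; we use the numbering of the arXiv version. They assume $\mathbb E|X|^8<\infty$, $N/n\to c\in(0,\infty)$ and $\liminf_n\min_j n^{-1}\sum_i\sigma_{ij}^2>0$. The last condition implies (H3). Their Theorem 3.3 is part (b), with the bias written as an integral of the solution of a linear system. Their $t_i(-\rho)$, $\tilde t_j(-\rho)$, $A_n$ and $NV_n(\rho)$ are our $t_i/\rho$, $\tau_j/\rho$, $A$ and $V_n$.

The proof in [HLN08] follows the martingale method of Girko and of Bai and Silverstein [BS04], and relies on the first-order theory of [HLN07]. The conditional variances involve conditional expectations of resolvents. These are evaluated through $n$ perturbed linear systems, whose stability must be proved. The bias requires a separate long argument.

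The later proofs for general profiles that I know of use the same method. Zhang, Song and Letaief [ZSL23] add a deterministic mean. Wang, Pan and Jiang [WPJ26] treat analytic test functions and sparse matrices, assuming $8+\epsilon$ moments.

More is known for separable models, such as $\sigma_{ij}^2=d_i\tilde d_j$. For Gaussian entries there is a proof by integration by parts [HKLNP08]. Explicit formulas for the bias appear in [HKNS12, ZS21]. Li, Liu and Pan [LLP26] treat real separable models under four moments, by comparison with the Gaussian case.

### What is new

The main contribution is the proof, given in Sections 2–5. It uses no first-order convergence theorem, no Stieltjes transforms, no conditional expectations of resolvents over future columns, and no family of perturbed linear systems. The mean and the fluctuation come from the same computation.

The proof also gives two improvements that are, to my knowledge, new for general profiles.

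* Four moments suffice, which is the least for which $\Theta_n$ is defined. ([HLN08] remarks, without proof, that truncation can lower its moment assumption.)
* The bias equals $-\frac\kappa2\operatorname{Tr}A$. Section 6, which is not needed for Theorem 1, checks that this is exactly the integral in [HLN08].

Several ingredients have precedents. Replacing summands one at a time is Lindeberg's idea, and building a determinant one vector at a time goes back to Girko [G79]. Cheng and Montanari [CM24] used a sample-by-sample martingale interpolation between a resolvent and its deterministic equivalent to obtain first-order estimates for i.i.d. samples. A continuous-time relative is due to von Soosten and Warzel [SW19]. The link between the variance and Gaussian elimination in $I-A$ appears, through Schur complements, in [HLN08].

### Tools and notation

We quote two textbook results on martingale differences $\zeta_j$.

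* *Burkholder's inequality* [B73]: $\mathbb E|\sum\zeta_j|^4\le C\,\mathbb E(\sum|\zeta_j|^2)^2$. By Minkowski's inequality, it follows that $\|\sum\zeta_j\|_4^2\le C\sum\|\zeta_j\|_4^2$.
* *The martingale CLT* [Bi95, Theorem 35.12]: consider a triangular array of real, square-integrable martingale differences. If the sum of the conditional variances tends to $1$ in probability, and $\sum_j\mathbb E\,\zeta_j^2\mathbf 1_{|\zeta_j|\ge\epsilon}\to0$ for each $\epsilon>0$, then $\sum_j\zeta_j\to\mathcal N(0,1)$ in distribution.

Here $\|\cdot\|_p$ is the $L^p$ norm. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm. For $N\times N$ matrices we use freely
$$|\operatorname{Tr}MM'|\le\|M\|_{\rm HS}\|M'\|_{\rm HS},\qquad \|MM'\|_{\rm HS}\le\|M\|\,\|M'\|_{\rm HS},\qquad \|M\|_{\rm HS}\le\sqrt N\|M\|.$$

Constants $C$ depend only on $\rho,\sigma_{\max},c_0$ and $\kappa$. We write $O(a)$ for a quantity of modulus at most $Ca$, and $O_2(a)$ for a random variable of $L^2$ norm at most $Ca$. The symbol $\mathbb E_j$ denotes conditional expectation given the first $j$ columns of $Y$. A sequence $(U_j)$ is *predictable* if each $U_j$ is a function of the first $j-1$ columns.

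## 2. Preliminaries

**Proof of Theorem 1(a).** The function
$$\Psi(a,b)=\sum_i(e^{a_i}-a_i)+\sum_j(e^{b_j}-b_j)+\sum_{i,j}s_{ij}e^{a_i+b_j}$$
on $\mathbb R^{N+n}$ has a positive definite Hessian and tends to infinity at infinity. So it has exactly one critical point. The critical point equations are (1), with $t_i=e^{a_i}$ and $\tau_j=e^{b_j}$.

From (1) we get $t_i,\tau_j\le1$, and then
$$t_i,\tau_j\ge\delta:=\big(1+\max(1,c_0)\,\sigma_{\max}^2/\rho\big)^{-1}.$$
Put $F_{ij}=t_is_{ij}\tau_j$ and $B=F^{\mathsf T}F$. Since $A_{lm}=\tau_lB_{lm}/\tau_m$, the matrices $A$ and $B$ are similar.

By (1), $F$ has row sums $1-t_i$ and column sums $1-\tau_j$. Thus $B$ is positive semidefinite, its entries lie in $[0,C/n]$, and its row sums are at most $1-\delta$. Its eigenvalues $\lambda_k$ therefore lie in $[0,1-\delta]$. It follows that $\Theta_n^2=\sum_k(-\log(1-\lambda_k)+\kappa\lambda_k)$ is well defined, and for $\kappa\ge-1$,
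$$\tfrac12\|F\|^4\le\tfrac12\sum_k\lambda_k^2\le\Theta_n^2\le(\delta^{-1}+|\kappa|)\operatorname{Tr}B\le C .$$
Finally $\|F\|\ge(Nn)^{-1/2}\sum_{i,j}F_{ij}\ge C^{-1}n^{-2}\sum_{i,j}\sigma_{ij}^2$. ∎

Let $y_j$ be the $j$th column of $Y/\sqrt\rho$, and put
$$x_j=\sqrt{\tau_j}\,y_j,\qquad P_j=\mathbb E\,x_jx_j^*=\tau_j\operatorname{diag}(s_{1j},\dots,s_{Nj}),\qquad T=\operatorname{diag}(t_1,\dots,t_N).$$
Then $\|P_j\|\le C/n$ and $\|P_j\|_{\rm HS}\le Cn^{-1/2}$. The system (1) and the definition of $B$ become
$$I+\sum_jP_j=T^{-1},\qquad \tau_j+\operatorname{Tr}P_jT=1,\qquad B_{lm}=\operatorname{Tr}P_lTP_mT.\tag{2}$$

Let $\phi(z)=\min(z^2,|z|^3)$ for real $z$. Since $\phi$ increases with $|z|$ and $\phi(2z)\le8\phi(z)$, we have $\phi(z+z')\le8(\phi(z)+\phi(z'))$.

**Lemma 2 (quadratic forms).** *For a deterministic matrix $M$, let $q_j(M)=x_j^*Mx_j-\operatorname{Tr}P_jM$. Then $\mathbb Eq_j(M)=0$ and*
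$$\mathbb E|q_j(M)|^2=\operatorname{Tr}P_jMP_jM^*+\kappa\sum_i(P_j)_{ii}^2|M_{ii}|^2\le Cn^{-2}\|M\|_{\rm HS}^2.\tag{3}$$
*Moreover $\mathbb E\phi(q_j(M))=o(1/n)$, uniformly in $j$ and in Hermitian $M$ with $\|M\|\le1$.*

*Proof.* Write $X_i=X_{ij}$ and $\mu_{ik}=\tau_j\sigma_{ij}\sigma_{kj}M_{ik}/(n\rho)$, so that
$$q_j(M)=\sum_i\mu_{ii}(|X_i|^2-1)+\sum_{i\ne k}\mu_{ik}\bar X_iX_k .$$
By (H1), the variables $|X_i|^2-1$ and $\bar X_iX_k$ $(i\neq k)$ are centered and mutually orthogonal. Their variances are $\kappa+1$ and $1$ respectively. This gives (3).

Now let $M$ be Hermitian with $\|M\|\le1$, so that $\sum|\mu_{ik}|^2\le C/n$. The off-diagonal sum equals $2\operatorname{Re}\sum_i\bar X_i\sum_{k<i}\mu_{ik}X_k$. Burkholder's inequality, applied in $i$ and then in $k$, bounds its $L^4$ norm by $Cn^{-1/2}$.

In the diagonal sum, split $|X_i|^2$ according to whether it exceeds $K=n^{1/8}$, and center both parts. Apply Burkholder's inequality to the bounded parts. We obtain $q_j(M)=q'+q''$ with
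$$\|q'\|_4\le CKn^{-1/2},\qquad \mathbb E|q''|^2\le Cn^{-1}\,\mathbb E|X|^4\mathbf 1_{|X|^2>K}.$$
Hence $\mathbb E\phi(q_j(M))\le8(\mathbb E|q'|^3+\mathbb E|q''|^2)=o(1/n)$. ∎

By independence, Lemma 2 also applies, with $\mathbb E_{j-1}$ in place of $\mathbb E$, when $M$ depends on the first $j-1$ columns.

## 3. The interpolation

For $0\le j\le n$ let
$$H_j=I+\sum_{k\le j}y_ky_k^*+\sum_{k>j}P_k,\qquad G_j=H_j^{-1}.$$
Then $H_0=T^{-1}$ and $H_n=I+YY^*/\rho$. Step $j$ removes $P_j$ and then adds $y_jy_j^*$. The resolvent halfway through this step is
$$R_j=(H_{j-1}-P_j)^{-1}=(H_j-y_jy_j^*)^{-1}.$$
The sequence $(R_j)$ is predictable, and $0\preceq G_{j-1},G_j\preceq R_j\preceq I$. Put
$$\xi_j=q_j(R_j),\qquad e_j=\operatorname{Tr}P_j(R_j-T),\qquad u_j=\xi_j+e_j .$$
The $e_j$ are predictable. By (3), the $\xi_j$ are real martingale differences with $\mathbb E_{j-1}\xi_j^2\le C/n$. By (2),
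$$1+u_j=\tau_j(1+y_j^*R_jy_j)\ge\delta.\tag{4}$$

The Sherman–Morrison formula and the resolvent identity give $R_j-G_j=v_jv_j^*$ and $R_j-G_{j-1}=W_j$, where
$$v_j=\frac{R_jx_j}{\sqrt{1+u_j}},\qquad W_j=R_jP_jG_{j-1}.$$
Therefore
$$\Delta_j:=G_{j-1}-G_j=v_jv_j^*-W_j,\qquad \|v_j\|\le1,\qquad\|W_j\|\le C/n.\tag{5}$$
Since $W_j=R_jP_j(R_j-W_j)=(G_{j-1}+W_j)P_jG_{j-1}$, we also have
$$\|W_j-R_jP_jR_j\|+\|W_j-G_{j-1}P_jG_{j-1}\|\le Cn^{-2}.\tag{6}$$

The two terms of $\Delta_j$ have nearly the same conditional mean, namely $R_jP_jR_j$. So $G_j$ is nearly a martingale. The next lemma makes this precise.

**Lemma 3.** *Let $(U_j)$ be predictable $N\times N$ matrices with $\|U_j\|_{\rm HS}\le1$. Then for every $j$,*
$$e_j=O_2(n^{-1}),\qquad \operatorname{Tr}U_j\Delta_j=O_2(n^{-1}),\qquad \sum_{k\le j}\operatorname{Tr}U_k\Delta_k=O_2(n^{-1/2}).$$

*Proof.* Consider one step and drop the index $j$. Put
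$$a=\operatorname{Tr}PRUR,\qquad w=q(RUR)-a\xi .$$
The number $a$ is predictable, and $|a|\le\|P\|_{\rm HS}\le Cn^{-1/2}$. So Lemma 2 gives $\mathbb E_{j-1}w=0$ and $\mathbb E_{j-1}|w|^2\le Cn^{-2}$. By (4), (5) and (6),
$$\operatorname{Tr}U\Delta=\frac{a+q(RUR)}{1+u}-a+O(n^{-3/2})=\frac{w}{1+u}+O\big(n^{-1/2}|e|+n^{-3/2}\big).$$
Since $w$ is conditionally centered, (4) and the Cauchy–Schwarz inequality give
$$\Big|\mathbb E_{j-1}\frac w{1+u}\Big|=\Big|\mathbb E_{j-1}\frac{wu}{1+u}\Big|\le\frac Cn\big(n^{-1/2}+|e|\big).$$
Let $\zeta_j$ be $w/(1+u)$ minus its conditional mean. The $\zeta_j$ are martingale differences, and we have shown that
$$\operatorname{Tr}U_j\Delta_j=\zeta_j+O\big(n^{-1/2}|e_j|+n^{-3/2}\big),\qquad\|\zeta_j\|_2\le C/n.\tag{7}$$
Martingale differences are orthogonal, so summing gives
$$\Big\|\sum_{k\le j}\operatorname{Tr}U_k\Delta_k\Big\|_2\le Cn^{-1/2}h_j,\qquad\text{where } h_j=1+\sum_{k\le j}\|e_k\|_2.\tag{8}$$

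It remains to bound $h_j$. Because $G_0=T$,
$$R_j-T=W_j-\sum_{k<j}\Delta_k.\tag{9}$$
Thus $e_j=O(1/n)-\sum_{k<j}\operatorname{Tr}P_j\Delta_k$. Apply (8) with every $U_k$ equal to the same multiple of $P_j$. As $\|P_j\|_{\rm HS}\le Cn^{-1/2}$, we get $\|e_j\|_2\le Ch_{j-1}/n$.

Hence $h_j\le(1+C/n)h_{j-1}$. Since $h_0=1$, it follows that $h_n\le C$. This proves the first claim, and (7) and (8) give the other two. ∎

In particular, let $U_k$ be the projection on the $i$th coordinate. Then (9) gives $(R_j)_{ii}=t_i+O_2(n^{-1/2})$. Inserting this in (3), we find
$$\theta_j:=\mathbb E_{j-1}\xi_j^2=d_j+\kappa B_{jj}+O_2(n^{-3/2}),\qquad\text{where } d_j=\operatorname{Tr}P_jR_jP_jR_j.\tag{10}$$
Also, by Lemma 2,
$$\ell_n:=\sum_j\mathbb E\phi(\xi_j)\to0.\tag{11}$$

## 4. Expansion of the log-determinant

**Proposition 4.** *We have*
$$\Lambda_n=V_n-\frac\kappa2\operatorname{Tr}B+\sum_j\xi_j+\varepsilon_n,\qquad\text{with }\ \mathbb E|\varepsilon_n|\to0.$$

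*Proof.* Recall that $H_j=R_j^{-1}+y_jy_j^*$ and $H_{j-1}=R_j^{-1}+P_j$. By (4),
$$\log\frac{\det H_j}{\det H_{j-1}}=-\log\tau_j+\log(1+u_j)-\log\det(I+P_jR_j).$$
We have $1+u_j\ge\delta$, and the $N$ eigenvalues of $P_jR_j$ lie in $[0,C/n]$. Therefore
$$\log(1+u_j)=u_j-\tfrac12u_j^2+O(\phi(u_j)),$$
$$\log\det(I+P_jR_j)=\operatorname{Tr}P_jR_j-\tfrac12d_j+O(n^{-2}).$$

The error $e_j$ cancels exactly in the linear terms:
$$u_j-\operatorname{Tr}P_jR_j=\xi_j-\operatorname{Tr}P_jT.$$
In the other terms it is negligible. Indeed, $\|\xi_j\|_2\le Cn^{-1/2}$ and $\|e_j\|_2\le C/n$ give
$$\mathbb E|u_j^2-\xi_j^2|\le Cn^{-3/2},\qquad \mathbb E\phi(u_j)\le8\,\mathbb E\phi(\xi_j)+Cn^{-2}.$$
Using (10) to replace $d_j$, we obtain
$$\log\frac{\det H_j}{\det H_{j-1}}=-\log\tau_j-\operatorname{Tr}P_jT-\frac\kappa2B_{jj}+\xi_j-\frac12(\xi_j^2-\theta_j)+r_j,$$
where $\sum_j\mathbb E|r_j|\le C(\ell_n+n^{-1/2})\to0$.

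Now sum over $j$, using $\log\det H_0=-\sum_i\log t_i$ and $\log\det H_n=\Lambda_n-N\log\rho$. This gives the stated formula with $\varepsilon_n=\sum_jr_j-\frac12\sum_j(\xi_j^2-\theta_j)$.

To bound the last sum, split $\xi_j^2$ according to whether $|\xi_j|\le1$, and center both parts conditionally. Use orthogonality for the first parts and the triangle inequality for the second:
$$\mathbb E\Big|\sum_j(\xi_j^2-\theta_j)\Big|\le\Big(\sum_j\mathbb E\,\xi_j^4\mathbf 1_{|\xi_j|\le1}\Big)^{1/2}+2\sum_j\mathbb E\,\xi_j^2\mathbf 1_{|\xi_j|>1}\le\sqrt{\ell_n}+2\ell_n\to0.\qquad∎$$

Taking expectations in Proposition 4 proves **Theorem 1(b)**.

## 5. The variance and the central limit theorem

**Proposition 5.** $\ \sum_jd_j+\log\det(I-B)\to0$ *in probability.*

*Proof.* Put $B^{(k)}_{lm}=\operatorname{Tr}P_lG_kP_mG_k$. The matrix $B^{(k)}$ is real and symmetric with entries $O(1/n)$, and $B^{(0)}=B$.

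*Step 1: a recursion.* Substituting $G_k=G_{k-1}-\Delta_k$ gives
$$B^{(k)}_{lm}-B^{(k-1)}_{lm}=-\operatorname{Tr}U_k\Delta_k+\operatorname{Tr}P_l\Delta_kP_m\Delta_k,\qquad U_k=P_lG_{k-1}P_m+P_mG_{k-1}P_l.$$
The $U_k$ are predictable and $\|U_k\|_{\rm HS}\le Cn^{-3/2}$. By Lemma 3, the first terms on the right have partial sums $O_2(n^{-2})$.

For the second term, (5) gives
$$\operatorname{Tr}P_l\Delta_kP_m\Delta_k=(v_k^*P_lv_k)(v_k^*P_mv_k)+O(n^{-3}),$$
and both factors are $O(1/n)$. By (5), (6) and Lemma 3,
$$v_k^*P_lv_k=\operatorname{Tr}P_lW_k+\operatorname{Tr}P_l\Delta_k=B^{(k-1)}_{lk}+O_2(n^{-3/2}).$$
So the second term equals $B^{(k-1)}_{lk}B^{(k-1)}_{mk}+O_2(n^{-5/2})$. Summing over $k<m$, we get
$$B^{(m-1)}_{lm}=B_{lm}+\sum_{k<m}B^{(k-1)}_{lk}B^{(k-1)}_{mk}+O_2(n^{-3/2}).\tag{12}$$

*Step 2: a Cholesky factorization.* Let $L$ be the strictly lower triangular matrix with $L_{lm}=B^{(m-1)}_{lm}$ for $l>m$. Let $D$ be the diagonal matrix with $D_{mm}=B^{(m-1)}_{mm}$. By (5), $D_{jj}=d_j+O(n^{-2})$. So it suffices to show that $\operatorname{Tr}D+\log\det(I-B)\to0$ in probability.

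The equations (12) for $l\ge m$ say that
$$L+L^{\mathsf T}+D=B+LL^{\mathsf T}+\mathcal E,$$
where $\mathcal E$ is symmetric with entries $O_2(n^{-3/2})$. With $Z=D-\mathcal E$, this reads
$$(I-L)(I-L)^{\mathsf T}=I-B+Z.\tag{13}$$
The bounds on the entries of $D$ and $\mathcal E$ give
$$\|Z\|_{\rm HS}=O_2(n^{-1/2}),\qquad\operatorname{Tr}Z=\operatorname{Tr}D+O_2(n^{-1/2}).$$

*Step 3: determinants.* The left side of (13) has determinant $1$. Hence
$$-\log\det(I-B)=\log\det(I+S),\qquad S=(I-B)^{-1/2}Z(I-B)^{-1/2}.$$
The matrix $S$ is symmetric, and $\|S\|_{\rm HS}\le\|Z\|_{\rm HS}/\delta\to0$ in probability. When $\|S\|_{\rm HS}\le\frac12$, we have $|\log\det(I+S)-\operatorname{Tr}S|\le\|S\|_{\rm HS}^2$. Finally, since $\|B\|_{\rm HS}\le C$,
$$\operatorname{Tr}S=\operatorname{Tr}Z+\operatorname{Tr}\big[(I-B)^{-1}BZ\big]=\operatorname{Tr}D+O_2(n^{-1/2}).\qquad∎$$

**Proof of Theorem 1(c).** By Proposition 4, $\Lambda_n-\mathbb E\Lambda_n-\sum_j\xi_j\to0$ in $L^1$. By (10) and Proposition 5, $\sum_j\mathbb E_{j-1}\xi_j^2-\Theta_n^2\to0$ in probability. By (11), for $0<\epsilon\le1$,
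$$\sum_j\mathbb E\,\xi_j^2\mathbf 1_{|\xi_j|\ge\epsilon}\le\ell_n/\epsilon\to0.$$
Since $\liminf\Theta_n^2>0$, the martingale CLT applies to the array $\xi_j/\Theta_n$. This completes the proof of Theorem 1. ∎

## 6. Agreement with the integral formula for the bias

In this section, $s,t,\tau,F,A$ and $B$ are computed with a variable $\omega\ge\rho$ in place of $\rho$. The same $\delta$ works for all such $\omega$. Put $f_i=\sum_jF_{ij}^2$ and $\tilde f_j=\sum_iF_{ij}^2$.

In our notation, the bias in [HLN08, Theorem 3.3] is $\int_\rho^\infty\beta_n(\omega)\,d\omega$, where
$$\beta_n=\frac1n\sum_l\mathbf w_l,\qquad \mathbf w=A\mathbf w+\mathbf p,\qquad \mathbf p_l=\frac{\kappa n}{\omega}\,\tau_l\,(F^{\mathsf T}f-\tilde f)_l .$$
The system for $\mathbf w$ has a unique solution because $I-A$ is invertible. Since $A=\operatorname{diag}(\tau)\,B\operatorname{diag}(\tau)^{-1}$,
$$\beta_n=\frac\kappa\omega\,\tau^{\mathsf T}(I-B)^{-1}(F^{\mathsf T}f-\tilde f).$$

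By the implicit function theorem applied to $\nabla\Psi$, the vectors $t$ and $\tau$ are smooth in $\omega$. Put $\alpha_i=\omega\,\partial_\omega\log t_i$ and $g_j=1-\omega\,\partial_\omega\log\tau_j$, so that $\omega\,\partial_\omega F_{ij}=F_{ij}(\alpha_i-g_j)$. Differentiating the identities $t_i+\sum_jF_{ij}=1$ and $\tau_j+\sum_iF_{ij}=1$ gives
$$\alpha=Fg,\qquad g=\tau+F^{\mathsf T}\alpha .$$
Hence $g=(I-B)^{-1}\tau$, and
$$\omega\,\partial_\omega\operatorname{Tr}B=2\sum_{i,j}F_{ij}^2(\alpha_i-g_j)=2\,g^{\mathsf T}(F^{\mathsf T}f-\tilde f).$$
Thus $\beta_n=\frac\kappa2\,\partial_\omega\operatorname{Tr}B$.

The row sum bounds on $B$ and $F$ give $|g_j|,|\alpha_i|\le1/\delta$. Also $\operatorname{Tr}B\le\sum_{i,j}s_{ij}^2\le C\omega^{-2}$. So $|\beta_n(\omega)|\le C\omega^{-3}$ uniformly in $n$, and
$$\int_\rho^\infty\beta_n(\omega)\,d\omega=-\frac\kappa2\operatorname{Tr}A\,\Big|_{\omega=\rho}.$$
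Together with Theorem 1(b), this gives all of [HLN08, Theorem 3.3].
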